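\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathbf{i}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{A short proof of increasing stability for the linearized inverse
Schr\"odinger potential problem with power type nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the increasing stability estimate of Lu, Salo and Xu
for the potential in the equation $\Delta u+k^2u-c(x)u^m=0$. Of the $m+1$
Helmholtz solutions in the integral identity, all but two are taken to be real
plane waves travelling along one line. These only shift the Fourier variable,
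and the last two are the usual pair from the linear problem. One construction
and one frequency cutoff then serve for every nonlinearity index, wavenumber
and size of the data. The argument applies to the linearizations in the boundary
data and in the potential, and its exponential solutions have the least possible
total growth rate.
\end{abstract}

\section{Introduction}

\subsection{Background}

Let $\Omega\subset\mathbb{R}^n$, $n\ge2$, be a smooth bounded domain and let
$m\ge2$ be an integer. We are concerned with determining the potential $c$ in
\begin{equation}\label{eq_main}
\left\{~
\begin{aligned}
\Delta u+k^2u-c(x)u^m&=0 &&\textrm{in }\Omega,\\
u&=f &&\textrm{on }\partial\Omega,
\end{aligned}
\right.
\end{equation}
from linearizations of the Dirichlet-to-Neumann (DtN) map
$\Lambda_c:f\mapsto\partial_\nu u|_{\partial\Omega}$. We keep the standing
assumptions of \cite{LSX2022}: $k^2$ is not a Dirichlet eigenvalue of $-\Delta$,
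and $c$ has compact support in $\Omega$. The second one is dropped in
Section~\ref{se4}.

For the linear equation, the problem goes back to Calder\'on \cite{C1980}. At
$k=0$ one has a logarithmic stability estimate \cite{A1988}, and Isakov
\cite{I2011} showed that stability improves as $k$ grows. Isakov, Lu and Xu
\cite{ILX2020} treated the linearized problem with a pair of exponential
solutions, which are bounded for Fourier modes $|\xi|\le2k$.

Nonlinear equations can be studied by higher order linearization
\cite{KLU2018,FO2020,LLLS2021}. With this method Lu, Salo and Xu \cite{LSX2022}
found that the stable range for \eqref{eq_main} is $|\xi|\le(m+1)k$, and proved
an increasing stability estimate in $L^2(\Omega)$ \cite[Theorem 2.2]{LSX2022}.
Their proof of that estimate uses one family of complex vectors for even $m$ and
another for odd $m$. For each family it treats two regimes of the wavenumber,
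with different cutoffs, and one of the regimes needs a further estimate on an
annulus of frequencies. They also treated the linearization in the potential
when $m=2$. Zou, Lu and Xu \cite{ZLX2022} extended this to all $m$, using the
same two families. Lu and Zhai \cite{LZ2023} obtained a weaker estimate for the
cubic equation on transversally anisotropic manifolds by means of Gaussian beams.

The present proof shares with \cite{ILX2020,LSX2022} the use of an integral
identity, exponential solutions and Plancherel's theorem. The simplification
comes from the choice of solutions, which has two precedents. At $k=0$, Lassas,
Liimatainen, Lin and Salo \cite{LLLS2021} reduce to Calder\'on's argument by
taking all but two solutions constant. For $k>0$ we let collinear plane waves
play the part of the constants. Collinear vectors also occur in \cite{LSX2022},
in the case $m=2$ and in the induction which proves Theorem 2.1 there for
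$|\xi|\le(m+1)k$. For the $L^2$ estimate that paper turns to the two families
mentioned above. Our observation is that the collinear choice works at all
frequencies, and with no loss.

\subsection{The linearized maps}

Throughout, a \emph{Helmholtz solution} is a solution of $\Delta v+k^2v=0$ in
$\Omega$.

Fix $0<\alpha<1$ and let $c\in C^\alpha(\overline\Omega)$. Given Helmholtz
solutions $v_1,\dots,v_{m+1}$ with traces $f_j\in C^{2,\alpha}(\partial\Omega)$,
solve
\begin{equation}\label{eq_w}
\Delta w+k^2w=m!\,c\,v_1\cdots v_m\quad\textrm{in }\Omega,\qquad
w|_{\partial\Omega}=0,
\end{equation}
and set $D_0^m\Lambda_c(f_1,\dots,f_m):=\partial_\nu w|_{\partial\Omega}$. This
$m$-linear map is the $m$th derivative of $\Lambda_c$ at zero
\cite[Section 1.2]{LSX2022}, although only its definition through \eqref{eq_w}
is used below. Green's formula for $w$ and $v_{m+1}$ gives
\begin{equation}\label{eq_id1}
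m!\int_\Omega c\,v_1\cdots v_{m+1}~\rmd x
=\int_{\partial\Omega}D_0^m\Lambda_c(f_1,\dots,f_m)\,f_{m+1}~\rmd S.
\end{equation}

For the linearization in the potential it is enough that $c\in L^2(\Omega)$.
Let $v$ be the Helmholtz solution with trace $f\in C^2(\partial\Omega)$, let
$u_1\in H^2(\Omega)\cap H^1_0(\Omega)$ solve $\Delta u_1+k^2u_1=c\,v^m$, and set
$\Lambda_c'f:=\partial_\nu u_1|_{\partial\Omega}$. This map is homogeneous of
degree $m$. For every Helmholtz solution $\varphi\in C^2(\overline\Omega)$,
Green's formula gives
\begin{equation}\label{eq_id2}
\int_\Omega c\,v^m\varphi~\rmd x
=\int_{\partial\Omega}(\Lambda_c'f)\,\varphi~\rmd S.
\end{equation}
Both maps depend linearly on $c$, so the stability question is the following.
\begin{quote}
{\bf Bound $\|c\|_{L^2(\Omega)}$ by the size of $D_0^m\Lambda_c$ or
$\Lambda'_c$, with explicit dependence on $k$.}
\end{quote}

Section~\ref{se2} contains the whole proof of the main estimate
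\cite[Theorem 2.2]{LSX2022}. The other two sections are supplements.
Section~\ref{se3} deduces the estimate for $\Lambda_c'$, including
\cite[Theorem 3.1]{LSX2022}, and Section~\ref{se4} removes the support
assumption from the main estimate.

\section{Increasing stability for the linearization in the boundary data}
\label{se2}

Write $\mathcal F[c](\xi):=\int_\Omega c(x)\rme^{\rmi\xi\cdot x}\,\rmd x$ and
\[
D:=2\sup_{x\in\Omega}|x|,\qquad
\epsilon:=\sup_{\|f_j\|_{C^{2,\alpha}(\partial\Omega)}\le1}
\|D_0^m\Lambda_c(f_1,\dots,f_m)\|_{L^2(\partial\Omega)}.
\]
We use the norm $\|c\|_{C^1(\overline\Omega)}=\sup|c|+\sup|\nabla c|$. The
boundary norms are fixed once and for all, and $C$ denotes constants that depend
only on $\Omega$, $m$ and $n$. Restriction to the boundary is bounded from
$C^3(\overline\Omega)$ to $C^{2,\alpha}(\partial\Omega)$. Hence \eqref{eq_id1}
and the Cauchy--Schwarz inequality show that smooth Helmholtz solutions satisfy
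\begin{equation}\label{eq_basic}
\left|\int_\Omega c\,v_1\cdots v_{m+1}~\rmd x\right|
\le C\epsilon\,\|v_{m+1}\|_{C(\overline\Omega)}
\prod_{j=1}^m\|v_j\|_{C^3(\overline\Omega)}.
\end{equation}

We first bound the Fourier transform. The choice $L=2k$ below gives Lipschitz
stability in the range $|\xi|\le(m+1)k$.

\begin{thm}\label{thm_fourier}
Let $k\ge1$ and $L\ge2k$. For all $\xi\in\mathbb R^n$ with $|\xi|\le(m-1)k+L$,
\[
|\mathcal F[c](\xi)|^2\le C L^{6m}\,\rme^{D\sqrt{L^2-4k^2}}\,\epsilon^2 .
\]
\end{thm}

\begin{proof}
Take orthonormal vectors $e_1,e_2$ with $\xi=|\xi|e_1$. The sums
$k(\sigma_1+\dots+\sigma_{m-1})$ with $\sigma_j=\pm1$ run from $-(m-1)k$ to
$(m-1)k$ in steps of $2k\le L$. The largest of them not exceeding $|\xi|$
therefore leaves a remainder
\[
s:=|\xi|-k(\sigma_1+\dots+\sigma_{m-1})\in[0,L].
\]
Let $b$ be a square root, real or imaginary, of $4k^2-s^2$, and put
\begin{equation}\label{eq_vectors}
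\zeta_j=\sigma_jk\,e_1\quad(1\le j\le m-1),\qquad
\zeta_m=\frac{se_1+be_2}{2},\qquad
\zeta_{m+1}=\frac{se_1-be_2}{2}.
\end{equation}
Then $\zeta_j\cdot\zeta_j=k^2$ and $\sum_j\zeta_j=\xi$, so the functions
$v_j=\rme^{\rmi\zeta_j\cdot x}$ are Helmholtz solutions with product
$\rme^{\rmi\xi\cdot x}$. Since $k$, $s$ and $|b|$ are at most $L$, we have
$|\zeta_j|\le L$. Thus, on $\overline\Omega$,
\[
|\partial^\beta v_j|\le L^{|\beta|}\rme^{D|\Im\zeta_j|/2},
\qquad\textrm{where}\quad
\sum_{j=1}^{m+1}|\Im\zeta_j|=|\Im b|\le\sqrt{L^2-4k^2}.
\]
Insert these bounds in \eqref{eq_basic} and square.
\end{proof}

In particular, $\epsilon=0$ forces $c=0$. With $N=n+6(m+1)$, the next statement
is \cite[Theorem 2.2]{LSX2022}.

\begin{thm}\label{thm_main}
Suppose that $D\le1$, $\|c\|_{C^1(\overline\Omega)}\le M_1$, $k>1$ and
$0<\epsilon<1$, and put $E=-\ln\epsilon$. Then, both for $N=n+6(m+1)$ and for
$N=n+6m$,
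\begin{equation}\label{eq_stability}
\|c\|_{L^2(\Omega)}^2\le Ck^N\epsilon^2+CE^N\epsilon
+\frac{M_1^2}{1+m^2k^2+E^2}.
\end{equation}
\end{thm}

\begin{proof}
Let $L=\max\{2k,E\}$ and $\rho=(m-1)k+L$. Then $\rho\le mL$ and, as $m\ge2$,
\begin{equation}\label{eq_radius}
\rho^2\ge(m-1)^2k^2+4(m-1)k^2+E^2\ge m^2k^2+E^2.
\end{equation}
Since $D\le1$ implies $|\Omega|\le1$, the zero extension of $c$ has
$H^1(\mathbb R^n)$ norm at most $M_1$. By Plancherel's theorem,
\begin{equation}\label{eq_cutoff}
\|c\|_{L^2(\Omega)}^2
\le C\int_{|\xi|\le\rho}|\mathcal F[c](\xi)|^2~\rmd\xi+\frac{M_1^2}{1+\rho^2}.
\end{equation}
By Theorem~\ref{thm_fourier} and $L\ge1$, the integral is at most
$CL^N\rme^{\sqrt{L^2-4k^2}}\epsilon^2$. This equals $C(2k)^N\epsilon^2$ if
$L=2k$, and is at most $CE^N\rme^E\epsilon^2=CE^N\epsilon$ if $L=E$.
\end{proof}

\begin{rem}\label{rem_optimal}
No choice of exponentials has a smaller total growth rate than
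\eqref{eq_vectors}. Indeed, let $\zeta_1,\dots,\zeta_{m+1}\in\mathbb C^n$ be any
vectors with $\zeta_j\cdot\zeta_j=k^2$ and real sum $\xi$. Put
$t_j=|\Im\zeta_j|$ and $T=\sum_jt_j$. The imaginary parts add up to zero, so
$t_j\le T/2$. Also $|\Re\zeta_j|=k+\psi(t_j)$, where
$\psi(t)=\sqrt{k^2+t^2}-k$ is convex and $\psi(0)=0$. For $T>0$ this gives
$\psi(t_j)\le(2t_j/T)\,\psi(T/2)$. Summing over $j$, we obtain
\[
|\xi|\le(m-1)k+\sqrt{4k^2+T^2},
\]
which is also clear for $T=0$. The vectors \eqref{eq_vectors} have $T=0$ when
$|\xi|\le(m+1)k$, and attain equality otherwise. With the same $T$, the vectors
of \cite{LSX2022,ZLX2022} reach $|\xi|=k+\sqrt{m^2k^2+T^2}$ for even $m$ and
$|\xi|=\sqrt{(m+1)^2k^2+T^2}$ for odd $m$. These radii are strictly smaller when
$m\ge3$ and $T>0$.
\end{rem}

\section{Increasing stability for the linearization in the potential}\label{se3}

One passes from powers to products by polarization. In this problem that step is
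due to \cite{LSX2022} for $m=2$ and to \cite{ZLX2022} for general $m$; see also
\cite{LZ2023}. In this section only, let
\[
\epsilon:=\sup_{\|f\|_{C^2(\partial\Omega)}=1}
\|\Lambda_c'f\|_{L^{3/2}(\partial\Omega)}.
\]
The case $m=2$ of the following result implies \cite[Theorem 3.1]{LSX2022}.

\begin{thm}\label{thm_potential}
Suppose that $D\le1$, $\|c\|_{H^1(\Omega)}\le M_1$, $k>1$ and $0<\epsilon<1$,
and put $E=-\ln\epsilon$. Then \eqref{eq_stability} holds with $N=n+4m$.
\end{thm}

\begin{proof}
By \eqref{eq_id2} and homogeneity, smooth Helmholtz solutions $v,\varphi$ satisfy
\begin{equation}\label{eq_power}
\left|\int_\Omega c\,v^m\varphi~\rmd x\right|
\le C\epsilon\,\|v\|_{C^2(\overline\Omega)}^m\|\varphi\|_{C(\overline\Omega)}.
\end{equation}
We also have
\[
2^m\,m!\,v_1\cdots v_m
=\sum_{\tau\in\{\pm1\}^m}\tau_1\cdots\tau_m\,(\tau_1v_1+\dots+\tau_mv_m)^m,
\]
because a monomial survives the sum only if each of its $m$ exponents is odd,
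and hence equal to one. Normalize $\|v_j\|_{C^2(\overline\Omega)}=1$ for
$j\le m$, and apply \eqref{eq_power} to each term with $\varphi=v_{m+1}$. This
proves \eqref{eq_basic} with $C^2$ in place of $C^3$. The two proofs in
Section~\ref{se2} use nothing about $c$ except \eqref{eq_basic} and
$\|c\|_{H^1(\mathbb R^n)}\le M_1$. They therefore apply with $L^{4m}$ in place
of $L^{6m}$.
\end{proof}

\section{Potentials that do not vanish on the boundary}\label{se4}

We return to the notation of Section~\ref{se2}. The support assumption was used
there only for \eqref{eq_cutoff}, to ensure that the zero extension of $c$ lies
in $H^1(\mathbb R^n)$. The proof in \cite{LSX2022} relies on it at the same
point. A duality argument shows that the estimate does not need it.

\begin{thm}\label{thm_boundary}
Theorem~\ref{thm_main} holds for $c\in C^1(\overline\Omega)$ with no condition
on the support.
\end{thm}

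\begin{proof}
Unlabelled norms and inner products are those of $L^2(\mathbb R^n)$, and $c$ is
extended by zero. By \cite[Chapter VI, Theorem 5]{S1970}, there is a linear
extension operator $\mathcal E$ that is bounded both from $L^2(\Omega)$ to
$L^2(\mathbb R^n)$ and from $W^{1,\infty}(\Omega)$ to
$W^{1,\infty}(\mathbb R^n)$. Let $\chi\in C_c^\infty(\mathbb R^n)$ satisfy
$0\le\chi\le1$ and $\chi=1$ on $\overline\Omega$. Then
\[
\|\chi\nabla\mathcal Ec\|^2
\le\big(|\Omega|+C\,|\operatorname{supp}\chi\setminus\Omega|\big)M_1^2,
\]
with $C$ independent of $\chi$. As $\Omega$ lies in a ball of radius $1/2$ and
$n\ge2$, we have $|\Omega|\le\pi/4<0.9^2$. We can thus fix $\chi$, depending
only on $\Omega$, so that $\|\chi\nabla\mathcal Ec\|\le0.9M_1$.

The function $h=\chi\mathcal Ec$ equals $c$ in $\Omega$ and satisfies
$\|h\|\le C\|c\|$. Its gradient is
$\chi\nabla\mathcal Ec+(\mathcal Ec)\nabla\chi$, and the last term has
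$H^1(\mathbb R^n)$ norm at most $CM_1$. Let $P$ be the orthogonal projection
onto the frequencies $|\xi|\le\rho$, and let $Q=I-P$. There is
$\rho_0=\rho_0(\Omega)$ such that, for $\rho\ge\rho_0$,
\[
\|Qh\|\le\frac{\|Q\nabla h\|}{\rho}
\le\Big(0.9+\frac C\rho\Big)\frac{M_1}{\rho}
\le\frac{0.95\,M_1}{\sqrt{1+\rho^2}}.
\]
On the other hand,
\[
\|c\|^2=(c,h)=(Pc,h)+(c,Qh)\le\big(C\|Pc\|+\|Qh\|\big)\|c\|.
\]
Cancel $\|c\|$ and use the convexity inequality $(x+0.95y)^2\le20x^2+y^2$. This
proves \eqref{eq_cutoff} for all $\rho\ge\rho_0$.

Now follow the proof of Theorem~\ref{thm_main} with $L=\max\{2k,E,\rho_0\}$.
Theorem~\ref{thm_fourier} and \eqref{eq_radius} still apply. The only new
possibility is $L=\rho_0$, and then the integral in \eqref{eq_cutoff} is at most
$C\rho_0^N\rme^{\rho_0}\epsilon^2\le Ck^N\epsilon^2$.
\end{proof}

\end{document}
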